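# Exact Width Ordering and Sequential Quarkonium Suppression

Claude

*Autonomous unpublished manuscript*

**Abstract:** Excited quarkonia feed the observed $J/\psi$ and $\Upsilon$ yields, so the suppression pattern in a hot medium depends on the order in which they dissociate. We study this order for the Cornell potential with a linearly rising imaginary part, treated to all orders. For all couplings and quark masses, we prove that 1S is the narrowest state and 1P the next narrowest, with $\Gamma(1P)\ge1.31\,\Gamma(1S)$. We obtain parameter-free inequalities between dissociation temperatures and, using feed-down data, a window for the suppression of directly produced $\Upsilon(1S)$.

## 1. Introduction

Quarkonium suppression was proposed as a signal of deconfinement by Matsui and Satz [1]. Digal, Petreczky and Satz [2] predicted a stepwise $J/\psi$ and $\Upsilon$ pattern by combining feed-down fractions with dissociation points from a screened real potential. Their method had uncontrolled systematic errors. In particular, it could not separate $\chi_b(1P)$ from $\Upsilon(2S)$, which it placed at $1.13\,T_c$ and $1.10\,T_c$.

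The potential is now known to be complex [3,4]. Recent lattice studies find a real part close to the vacuum one, and an imaginary part that grows with distance and scales approximately as $T$ times a function of $rT$ [5,6]. A different spectral analysis favours a screened real part [7]. In either case, thermal widths are central to dissociation.

These widths have been obtained from lattice correlators [8], from numerical solutions of the Schrödinger equation [9], and from $T$-matrix poles [10]. The latest lattice-based estimates average the imaginary part over vacuum wave functions [6]. This is first-order perturbation theory, and its authors note that its use at large widths is an assumption. All these determinations show a sequential hierarchy for particular inputs. We know of no proof that the hierarchy holds beyond first order, where the variational principle is unavailable.

We give such a proof for a linear imaginary part and bound the gaps between the widths. Our method adapts three earlier ideas:

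- the counting of complex zeros by Loeffel, Martin, Simon and Wightman [11] (see also [12]);
- the use of log-concavity and factorization to order real levels, by Baumgartner, Grosse and Martin [13];
- contours on which a complex density becomes positive [14].

The new step is to confine all zeros of the wave function to two opposite sectors. This yields a comparison theorem for the imaginary parts of the energies.

Section 2 collects the feed-down input. Section 3 introduces the potential and the comparison theorem. Section 4 derives the order of the widths and its consequences. Two lemmas are proved in the appendix.

## 2. Quarkonium Feed-Down and Thermal Widths

Table 1 lists the fractions $f_i$ and $f_i'$ of the observed $\Upsilon(1S)$ and $\Upsilon(2S)$ that come from the directly produced state $i$.

| state | $f_i$ | $f_i'$ | $E_{\rm dis}$ [GeV] |
|---|---|---|---|
| $\Upsilon(1S)$ | 0.763 | – | 1.098 |
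| $\chi_b(1P)$ | 0.127 | – | 0.670 |
| $\Upsilon(2S)$ | 0.0625 | 0.774 | 0.535 |
| $\chi_b(2P)$ | 0.039 | 0.183 | 0.305 |
| $\Upsilon(3S)$ | 0.0079 | 0.043 | 0.203 |

*Table 1: Central values of the feed-down fractions at mean transverse momentum, from ATLAS and LHCb data [15], and the gaps to the open bottom threshold [2].*

In transport theory without regeneration [16], the direct and inclusive suppression factors are
$$R_i=\overline{\exp\Big(-\int\Gamma_i\,d\tau\Big)},\qquad R^{\rm inc}_{1S}=\sum_if_iR_i,\qquad R^{\rm inc}_{2S}=\sum_if_i'R_i .\tag{1}$$
The bar averages over trajectories, whose distribution we take to be the same for all states.

We define the dissociation temperature $T_i$ as the lowest temperature at which $\Gamma_i$ reaches a fixed threshold $\Gamma_i^*$. We require only that a more weakly bound state does not have a higher threshold. This covers both a common inverse lifetime of the medium and a fixed multiple of $E_{\rm dis}$.

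## 3. The Complex Heavy Quark Potential

### A. Poles and their zeros

We consider
$$V(r)=-\frac{\alpha}{r}+gr,\qquad g=\sigma-i\kappa=|g|e^{-i\theta},\tag{2}$$
with $\alpha\ge0$, $\sigma\ge0$ and $\kappa>0$. Thus $0<\theta\le\pi/2$, and we set $\varphi=\theta/3$. The linear imaginary part is our model assumption. The parameters may depend on $T$ in any way; lattice scaling corresponds to fixed $\alpha,\sigma$ and $\kappa\propto T^2$.

Absorbing the quark mass $m$ into $\alpha$, $g$ and $E$, the radial equation is
$$-u''+V_\ell u=Eu,\qquad V_\ell=\frac{q(q-1)}{r^2}+V,\qquad q=\ell+1 .\tag{3}$$
We allow any real $\ell\ge0$. The regular solution is $u=r^qF(r)$, where $F$ is entire of order at most $3/2$, with $F(0)=1$ and $F'(0)=-\alpha/2q$. The decaying solution behaves as
$$r^{-1/4}\exp\!\Big(-\tfrac23g^{1/2}r^{3/2}+Eg^{-1/2}r^{1/2}\Big)\big(1+O(|r|^{-1/2})\big).\tag{4}$$
This holds uniformly in closed subsectors of $|\arg r-\varphi|<\pi$, and locally uniformly in $E$ and the parameters [17]. It decays for $|\arg r-\varphi|<\pi/3$.

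A *pole* is a value of $E$ at which the two solutions are proportional. Its width is $\Gamma=-2\,{\rm Im}\,E$.

**Lemma 1.** *For every pole, the zeros of $F$ consist of finitely many nodes $r_1,\dots,r_{n-1}$ and infinitely many points $-z_k$, with*
$$0<\arg r_j\le\varphi,\qquad \varphi\le\arg z_k<\theta .\tag{5}$$
*Every $n\ge1$ occurs for every $\ell$. For $\sigma>0$ and $\kappa\to0$, a pole with $n-1$ nodes tends to the vacuum level with $n-1$ nodes.*

The proof is in Appendix A. We write $\Gamma_{n,\ell}$ for the width of any pole with these labels.

By Hadamard's theorem, $F=PG$, with $P=\prod_j(r-r_j)$ and $G=Ce^{cr}\prod_k(1+r/z_k)e^{-r/z_k}$. For $\eta=-G'/G$ we then have
$$\eta[r,s]\equiv\frac{\eta(r)-\eta(s)}{r-s}=\sum_k\frac1{(r+z_k)(s+z_k)},\qquad \eta'(r)=\eta[r,r].\tag{6}$$
Let $Q$ be the closed first quadrant. For $r\in Q$, each $r+z_k$ lies in its interior, so ${\rm Im}\,\eta'<0$ on $Q$. For a nodeless pole, $y\equiv-u'/u=\eta-q/r$ therefore satisfies
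$${\rm Im}\,y'<0\quad\text{on }Q\setminus\{0\}.\tag{7}$$
This is the complex analogue of the log-concavity used in [13].

### B. A comparison theorem for widths

**Lemma 2.** *For a nodeless pole, there is a curve $\gamma$ from $0$ to infinity along which $u^2dr$ has constant phase. Its tangent angle satisfies $0<\beta<\pi/2$. It lies in $0<\arg r\le\varphi$, and $\arg r\to\varphi$ at infinity.*

This is proved in Appendix B. Now let $v\not\equiv0$ solve
$$-v''+(V_\ell+f)v=\tilde Ev$$
near $\gamma$, and put $h=v/u$. In all applications below, $h$ is analytic at the origin, and $h$ and $h'$ grow at most like $e^{C\sqrt{|r|}}$ by (4). Also, $f$ is $O(r^{-2})$ at the origin and bounded at infinity.

The ratio obeys $-(u^2h')'+fu^2h=(\tilde E-E)u^2h$. Let $t$ be the arc length on $\gamma$, with a dot denoting $d/dt$. Since $u^2e^{i\beta}$ is a constant multiple of $|u|^2$,
$$-\frac{d}{dt}\big(|u|^2e^{-2i\beta}\dot h\big)+f|u|^2h=(\tilde E-E)|u|^2h .$$
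We multiply by $\bar h$ and integrate. The boundary terms vanish, leaving
$$(\tilde E-E)\int|v|^2dt=\int|u|^2|\dot h|^2e^{-2i\beta}dt+\int f|v|^2dt .\tag{8}$$
Since $0<2\beta<\pi$, we obtain the following rule.

**Comparison rule.** *If ${\rm Im}f\le0$ on $\gamma$, then $\tilde\Gamma\ge\Gamma$. The inequality is strict unless $h$ is constant and ${\rm Im}f\equiv0$ on $\gamma$.*

With $f=0$, a nodeless pole is strictly narrower than every other pole of its channel. It is therefore unique, and we denote its wave function by $u_\ell$.

## 4. Quarkonium Dissociation in Hot Media

### A. The order of the widths

**Theorem 1.** *For all $\alpha\ge0$, $\sigma\ge0$, $\kappa>0$ and $n\ge2$,*
$$\Gamma_{1,\ell}<\Gamma_{1,\ell+1}<\Gamma_{n,\ell}.\tag{9}$$
*If $\theta\le3\pi/7$, which includes $\kappa\le4.38\,\sigma$, then also*
$$\Gamma_{n,\ell}>\Gamma_{1,\ell+n-1}.\tag{10}$$

*Proof.* For the first inequality in (9), apply the rule with $u=u_\ell$, $v=u_{\ell+1}$ and $f=2q/r^2$.

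For the second, let $w$ be an excited state of channel $\ell$, and put $v=u_\ell\,(w/u_\ell)'$. This Darboux transform has the same energy as $w$, in the potential
$$V_\ell+2y'=V_{\ell+1}+2\eta',$$
where $y$ and $\eta$ belong to $u_\ell$. Since $F'(0)$ does not depend on the energy, $v=O(r^{q+1})$ at the origin. The rule now applies with $u=u_{\ell+1}$ and $f=2\eta'$.

For (10), write the excited state as $r^qGP$, and set $Y=\eta-q/r$, with its own $\eta$. Its second derivative vanishes at each node, so
$$\sum_{i\ne j}\frac1{r_j-r_i}=Y(r_j).$$
Summing over $j$ gives $\sum_jq/r_j=\sum_j\eta(r_j)$. Partial fractions give
$$\frac{P''-2YP'}{P}=-2\sum_j\Big(\eta[r,r_j]+\frac q{rr_j}\Big).$$
Hence (3) becomes
$$\frac{G''}{G}=V-E+\frac{2q\eta}r+2\sum_j\Big(\eta[r,r_j]+\frac{\eta(r_j)}r\Big).$$
We now move all nodes to the origin by setting $v=r^{q+n-1}G$. This function has the same energy in the potential $V_{\ell+n-1}+f$, where
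$$f=\frac2r\sum_jr_j\,\eta[r,r_j]=\sum_{j,k}\frac{2}{r\,(r+z_k)(1+z_k/r_j)} .\tag{11}$$
By (5) and Lemma 2, on the contour of $u_{\ell+n-1}$ the three factors in each denominator have arguments in $(0,\varphi]$, $(0,\theta)$ and $[0,\theta)$. Their sum lies strictly between $0$ and $7\theta/3\le\pi$. Thus ${\rm Im}f<0$, and the rule gives (10). ∎

So 1S is the narrowest of all poles and 1P the second narrowest. By (10), the nodeless state is also the narrowest in each shell of fixed $n+\ell$.

The position of 1P ahead of 2S is not automatic. In a real Yukawa potential, 2S is the more strongly bound of the two [13].

### B. The size of the gaps

**Theorem 2.** *The width $\Gamma=\Gamma_{1,\ell}$ increases strictly with $\kappa$ and decreases strictly with $\alpha$ and $\sigma$. Moreover,*
$$\max\{\Gamma,\ \kappa\,\partial_\kappa\Gamma\}\ \le\ -3m\,\partial_m\Gamma\ \le\ \tfrac32(\ell+2)\,\partial_\ell\Gamma .\tag{12}$$

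*Proof.* By Lemma 2 and (4), we may deform the real axis into $\gamma$ in
$$\langle X\rangle=\frac{\int u\,Xu\,dr}{\int u^2\,dr}.$$
For a function $X$, this is then an average over $\gamma$ with the positive weight $|u|^2dt$. In particular, $\int u^2dr\neq0$. The pole is therefore simple, and the Hellmann–Feynman formula holds with this bilinear average.

Write $I[X]=-2\,{\rm Im}\langle X\rangle$ and $K=-d^2/dr^2+q(q-1)/r^2$. Then
$$\partial_\kappa\Gamma=2\,{\rm Re}\langle r\rangle,\qquad \partial_\sigma\Gamma=I[r],\qquad\partial_\alpha\Gamma=-I[1/r],$$
$$\partial_\ell\Gamma=(2q-1)I[r^{-2}],\qquad -m\,\partial_m\Gamma=I[K].$$
The first line and the position of $\gamma$ give the stated monotonicity.

The virial theorem reads $2\langle K\rangle=\alpha\langle1/r\rangle+g\langle r\rangle$. Since $I[1/r]>0$, it implies
$$\Gamma=3I[K]-2\alpha I[1/r]\le3I[K],\qquad I[gr]\le2I[K].$$
We also have $\arg\langle r\rangle\le\varphi$ and $\sigma\tan\varphi\le\kappa/3$. Therefore
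$$I[gr]=2\kappa\,{\rm Re}\langle r\rangle-2\sigma\,{\rm Im}\langle r\rangle\ge\tfrac23\,\kappa\,\partial_\kappa\Gamma .$$
This proves the left inequality in (12).

For the right one, integration by parts gives $2\langle yX\rangle=\langle X'\rangle$. The choices $X=y$ and $X=1/r$ yield
$$I[K]=\tfrac q2\,\partial_\ell\Gamma+\tfrac12I[\eta'],\qquad 2I[\eta/r]=\partial_\ell\Gamma .\tag{13}$$
It remains to show that $I[\eta']\le2I[\eta/r]$. We have $\eta/r=\alpha/(2qr)+\eta[r,0]$, so it suffices to compare $\eta'$ with $\eta[r,0]$ term by term in (6).

Put $z_k=a+ib$ and $r+z_k=A+iB$, so that $A\ge a>0$ and $B\ge b>0$. The required inequality,
$$-{\rm Im}\frac1{(r+z_k)^2}\le-2\,{\rm Im}\frac1{(r+z_k)z_k},$$
is equivalent to $AB(a^2+b^2)\le(A^2+B^2)(Ab+Ba)$. This holds because the left side equals $Aa\cdot Ba+Bb\cdot Ab$, and both $Aa$ and $Bb$ are at most $A^2+B^2$. Then (13) gives $I[K]\le\frac12(q+1)\,\partial_\ell\Gamma$, as required. ∎

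Integrating (12), at fixed $\kappa$ or along $\kappa\propto(\ell+2)^{-2/3}$, gives for $\ell'>\ell$
$$\Gamma_{1,\ell'}(\kappa)\ge\max\{c\,\Gamma_{1,\ell}(\kappa),\ \Gamma_{1,\ell}(c\kappa)\},\qquad c=\Big(\frac{\ell'+2}{\ell+2}\Big)^{2/3}.\tag{14}$$
In the same way, for the same potential and the same nodeless state,
$$\Gamma_{c\bar c}(\kappa)\ge\max\{d\,\Gamma_{b\bar b}(\kappa),\ \Gamma_{b\bar b}(d\kappa)\},\qquad d=(m_b/m_c)^{1/3}.\tag{15}$$

In particular, $\Gamma(1P)\ge1.31\,\Gamma(1S)$ at all couplings. This constant is within 10% of the best possible. At $\alpha=0$, scaling makes the ratio equal to that of the real linear-potential levels [18], $3.361/2.338=1.44$. The factor $d$ in (15) is attained at $\alpha=0$.

The absolute widths can also be bounded by Hermitian data. Let $\mathcal E_\ell(a,s)$ be the lowest level of the real Cornell potential with Coulomb coupling $a$ and string tension $s$. Then
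$$2\sin2\varphi\ \mathcal E_\ell\Big(\frac\alpha{2\cos\varphi},|g|\Big)\le\Gamma_{1,\ell}\le2\sin2\varphi\ \mathcal E_\ell(0,|g|).\tag{16}$$
The upper bound is the value at $\alpha=0$. The lower bound follows from the imaginary part of (A1) below, on the ray $\chi=\varphi$, and the Rayleigh–Ritz principle.

### C. The suppression pattern

For any continuous temperature dependence of the parameters, Theorem 1 gives
$$T_{J/\psi}>T_{\chi_c}>T_{\psi'},\qquad T_{\Upsilon(1S)}>T_{\chi_b(1P)}>T_{\Upsilon(2S)},\,T_{\chi_b(2P)},\,T_{\Upsilon(3S)},\tag{17}$$
whenever the thresholds are reached. For any temperature history, the factors $R_i$ in (1) have the same order.

Now take fixed $\alpha,\sigma$ and $\kappa\propto T^2$. Suppose that $\Gamma_i(\kappa)\ge\Gamma_j(c\kappa)$ and $\Gamma^*_i\le\Gamma^*_j$. Then state $i$ has already reached its threshold at $T_j/\sqrt c$, so $T_j\ge\sqrt c\,T_i$. Applying this to (10), (14) and (15) gives Table 2.

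| ratio of dissociation temperatures | present bound | estimate of [2] |
|---|---|---|
| $J/\psi:\chi_c$ | $\ge(3/2)^{1/3}>1.14$ | 1.5 |
| $\chi_c:\psi'$ | $>1$ | 4–7 |
| $\Upsilon(1S):\chi_b(1P)$ | $\ge(3/2)^{1/3}>1.14$ | 2.0 |
| $\chi_b(1P):\Upsilon(2S)$ | $>1$ | 1.03 (unresolved) |
| $\chi_b(1P):\chi_b(2P)$ | $\ge(4/3)^{1/3}>1.10$ | 1.4 |
| $\chi_b(1P):\Upsilon(3S)$ | $\ge(4/3)^{1/3}>1.10$ | 1.5 |
| $\Upsilon(1S):J/\psi$ | $\ge(m_b/m_c)^{1/6}$ | 2.1 |

*Table 2: Bounds valid for all $\alpha$, $\sigma$ and $\kappa/T^2$. The $\chi_b(2P)$ and $\Upsilon(3S)$ rows additionally assume $\kappa\le4.38\,\sigma$ at $T_{\chi_b(1P)}$.*

Finally, we combine the order with feed-down. By Table 1, $f_i/f_i'$ lies between 0.080 and 0.214 for the three highest states. Their total contribution to $R^{\rm inc}_{1S}$ therefore lies between these multiples of $R^{\rm inc}_{2S}$. Theorem 1 also gives $R^{\rm inc}_{2S}\le R_{1P}\le R_{1S}$. Hence
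$$\frac{R^{\rm inc}_{1S}-0.214\,R^{\rm inc}_{2S}}{0.890}\le R_{1S}\le\frac{R^{\rm inc}_{1S}-0.207\,R^{\rm inc}_{2S}}{0.763}.\tag{18}$$

The central CMS values for Pb–Pb collisions at 5.02 TeV are $R^{\rm inc}_{1S}=0.376$ and $R^{\rm inc}_{2S}=0.117$ [19]. They give $0.39\le R_{1S}\le0.47$. Without the order, the same input allows 0.29 to 0.49. The experimental uncertainty on either end is about 0.05.

## Conclusions

For the complex Cornell potential, the first steps of sequential suppression follow from the Schrödinger equation alone, at any strength of the absorption. This fixes the complete $J/\psi$, $\chi_c$, $\psi'$ sequence, and it places $\chi_b(1P)$ between $\Upsilon(1S)$ and all other bottomonia. The gaps obey the bounds (14) and (15), which contain no fitted medium parameter.

We have not determined the order of 2S, 2P and 3S among themselves. The proofs also use the form (2), so they do not cover exponential screening or a saturating imaginary part. The statements about yields assume Eq. (1), which neglects regeneration and transitions between states.

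## Appendix

### A. Proof of Lemma 1

**Zero-free rays.** On a ray $r=te^{i\chi}$, multiply (3) by $\bar u$ and integrate from $0$ to a zero of $u$. If $u$ decays on the ray, we may instead integrate to infinity. Writing $(\cdot)_\chi$ for the average with weight $|u|^2$ over this interval,
$$E=K_\chi e^{-2i\chi}-\alpha e^{-i\chi}(1/t)_\chi+ge^{i\chi}(t)_\chi,\tag{A1}$$
where $K_\chi>0$ is the kinetic plus centrifugal term. The full rays $\chi=0$ and $\chi=\varphi$ give
$$\Gamma=2\kappa\,(t)_0>0,\qquad{\rm Im}(Ee^{2i\varphi})\le0.\tag{A2}$$

(a) *The rays $\chi=0$ and $\varphi<\chi<\varphi+\pi/3$.* Along any ray,
$$\frac d{dt}{\rm Im}(\bar u\dot u)=\Big[-\frac{\alpha\sin\chi}t+|g|\,t\sin(3\chi-\theta)-{\rm Im}(Ee^{2i\chi})\Big]|u|^2 .$$
The bracket is strictly decreasing for $\chi=0$ and strictly increasing on the other rays considered. Since ${\rm Im}(\bar u\dot u)$ vanishes at both ends, it has a strict sign in between. Hence $u\ne0$ on these rays, and $\arg u$ is strictly decreasing on those with $\chi>\varphi$.

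(b) *The rays $\chi=\pi+b$, with $0\le b<\varphi$.* At a zero, (A1) would give
$${\rm Im}(Ee^{2i\varphi})=K_\chi\sin2(\varphi-b)+\alpha\sin(2\varphi-b)\,(1/t)_\chi+|g|\sin(\varphi-b)\,(t)_\chi>0 .$$
This contradicts (A2).

(c) *The ray $\chi=\pi+\theta$.* At a zero, we would have
$$E=K_\chi e^{-2i\theta}+\alpha e^{-i\theta}(1/t)_\chi-|g|(t)_\chi .$$
Since $\theta\le\pi/2$, this implies $\Gamma/2\ge\alpha\sin\theta\,(1/t)_\chi$ and $-{\rm Im}(Ee^{i\theta})\ge\kappa\,(t)_\chi$. Using $(t)_\chi(1/t)_\chi\ge1$, we get
$$-\tfrac12\Gamma\,{\rm Im}(Ee^{i\theta})\ge\alpha\kappa\sin\theta .$$
By (A2), the left side equals $\kappa\sin\theta\,[\sigma(t)_0^2-(t)_0\,{\rm Re}E]$.

On the other hand, multiply (3) by $r\bar u$, integrate over the positive axis and take the real part. Dropping the positive kinetic terms gives
$$\alpha>\sigma(t^2)_0-(t)_0\,{\rm Re}E\ge\sigma(t)_0^2-(t)_0\,{\rm Re}E .$$
This is a contradiction.

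**Counting.** Fix $g$ and $0<\epsilon<\pi/3$. Count the zeros of $F$ in the two sectors
$$S=\{0<\arg r<\varphi+\epsilon\},\qquad \Omega=\{\theta-\pi<\arg r<\pi\}.$$
By (a)–(c), their boundary rays are free of zeros. By $F(0)=1$ and (4), they contain no zeros near the origin or near infinity, locally uniformly in $E$ and the parameters. Both counts are therefore finite and locally constant on the set of poles.

Poles are the zeros of a Wronskian that is entire in $E$. By Hurwitz's theorem, they persist under small changes of $(\alpha,q)$. The set of $(\alpha,q)$ at which a given pair of counts occurs is thus open in $[0,\infty)\times[1,\infty)$.

This set is also closed, because bounded parameters and bounded counts keep $E$ bounded. Indeed, if $|E|\to\infty$, then $F(s/\sqrt E)$ tends locally uniformly to a multiple of $s^{1/2-q}J_{q-1/2}(s)$. This limit has infinitely many pairs of zeros $\pm s_k$. The complement of $\Omega$ has opening angle at most $\pi/2$, so at least one zero from each pair would lie in $\Omega$. The count would then diverge.

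Consequently, the same pairs of counts occur for all $(\alpha,q)$. At $\alpha=0$ and $q=1$, the eigenfunctions are ${\rm Ai}(g^{1/3}r+a_n)$, where $a_n$ is the $n$-th zero of the Airy function. Their zeros are $g^{-1/3}(a_k-a_n)$. Exactly $n-1$ lie on the ray $\arg r=\varphi$, and those with $k>n$ lie outside $\Omega$. Hence the pairs that occur are precisely $(n-1,n-1)$, with $n\ge1$.

Letting $\epsilon\to0$ and using (b) gives (5). There are infinitely many $z_k$, since a polynomial times $e^{cr}$ cannot have the behaviour (4).

For $\kappa\to0$ with $\sigma>0$, the same argument keeps $E$ bounded, and the nodes approach the positive axis. By Hurwitz's theorem, the limit is the real eigenfunction with $n-1$ nodes. ∎

### B. Proof of Lemma 2

**The curves.** Along a curve of constant phase, $\beta+2\arg u=\omega$ is constant. Hence
$$\dot\beta=2\,{\rm Im}(e^{i\beta}y),\qquad\text{and}\qquad\ddot\beta=2\,{\rm Im}(e^{2i\beta}y')\ \text{ wherever }\dot\beta=0.\tag{B1}$$
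Near the origin, $Z=[(2q+1)\int_0^ru^2dr]^{1/(2q+1)}$ is an analytic coordinate. With $a=\alpha/2q$ and a real constant $c$,
$$r=Z+\frac{aZ^2}{q+1}+\Big(ca^2+\frac{\eta'(0)}{2q+3}\Big)Z^3+\dots$$
The curves leaving the origin are the images of the rays $\arg Z=\beta_0$. They have $\beta(0)=\beta_0$ and $\omega=(2q+1)\beta_0$.

Since $a\ge0$ and ${\rm Im}\,\eta'(0)<0$, the curve with $\beta_0=0$ immediately has $\beta<0$. The curve with $\beta_0=\pi/2$ immediately has $\beta>\pi/2$.

**Choice of $\beta_0$.** Call $\beta_0$ *low* if $\beta$ becomes negative before reaching $\pi/2$, and *high* if $\beta$ exceeds $\pi/2$ before reaching $0$. These are disjoint, non-empty open subsets of $[0,\pi/2]$. Some $\beta_0$ therefore belongs to neither, and we let $\gamma$ be its curve.

Suppose that $\beta$ first reaches $0$ or $\pi/2$ at some $t_*$ on $\gamma$. Then $r(t_*)\in Q$, and $\dot\beta(t_*)=0$, since otherwise $\beta_0$ would be low or high. By (7) and (B1), $\beta$ would have a strict local maximum equal to $0$, or a strict local minimum equal to $\pi/2$. Neither can be approached from inside the interval. So $0<\beta<\pi/2$ for all $t$, and $|r|$ increases to infinity.

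**Direction at infinity.** By (4), $y=(gr)^{1/2}(1+o(1))$ and $y'/y=O(1/r)$ in $Q$. For large $t$, the angle $\xi=\beta+\arg y$ thus lies in $[-\pi/3,5\pi/6]$ and obeys
$$\dot\xi=2|y|\sin\xi+O(1/|r|).$$
If $|\xi|$ exceeded a fixed positive number at a sufficiently large $t$, it would keep growing and leave this interval. Hence $\xi\to0$, which means
$$\beta-\arg r=\tfrac32(\varphi-\arg r)+o(1).$$
Since $d\arg r/dt=\sin(\beta-\arg r)/|r|$ and $|r|\le t$, it follows that $\arg r\to\varphi$.

**Position.** Suppose that $\gamma$ lies above the ray $\chi=\varphi+\epsilon$ on a maximal interval $(t_1,t_2)$. Then $t_2$ is finite, and $\beta(t_2)\le\chi\le\beta(t_1)$.

By (a), $\arg u$ decreases along this ray. If $t_1>0$, the relation $\beta=\omega-2\arg u$ therefore gives $\beta(t_2)>\beta(t_1)$. If $t_1=0$, it gives $\beta(t_2)>(2q+1)\beta_0-2q\chi\ge\chi$. Both are contradictions, so $\arg r\le\varphi$ on $\gamma$. ∎
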